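\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\vec{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{\large\bf A SHORT PROOF OF THE HIGHER-LEVEL BAILEY LEMMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the higher-level Bailey lemma of Schilling and
Warnaar, for all values of its parameters. The two sequences in the lemma are
values of a single sum over paths. Reversing the paths gives a recurrence for
this sum, whose solution is the lemma. The only $q$-series identity used is the
$q$-Pascal rule.
\end{abstract}

\section{The Bailey Lemma}

Bailey's method \cite{Bailey} for proving identities of Rogers--Ramanujan type
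rests on an interchange of summations. Write
$(a)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$, and suppose that
\begin{equation}\label{pairs}
\beta_L=\sum_{r=0}^{L}\frac{\alpha_r}{(q)_{L-r}(aq)_{L+r}},
\qquad
\gamma_L=\sum_{r=L}^{\infty}\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}}
\end{equation}
for all $L\ge0$. Then, subject to convergence,
$\sum_L\alpha_L\gamma_L=\sum_L\beta_L\delta_L$. One calls $(\alpha,\beta)$ a
Bailey pair and $(\gamma,\delta)$ a conjugate Bailey pair, both relative to $a$.
The classical conjugate pair
\begin{equation}\label{classical}
\gamma_L=\frac{a^Lq^{L^2}}{(q)_{M-L}(aq)_{M+L}},
\qquad
\delta_L=\frac{a^Lq^{L^2}}{(q)_{M-L}},
\end{equation}
supported on $0\le L\le M$, underlies Andrews' Bailey chain \cite{Andrews}.

In 1996 Schilling and Warnaar \cite{SW1} announced an extension of
\eqref{classical} from level $1$ to every level $N$. They proved it in
Ref.~\cite{SW2} by embedding it in a larger family of identities. That family
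has an extra parameter, an extra $(N-1)$-fold sum over $q$-multinomial
coefficients and a second kind of $q$-binomial coefficient. It is established by
a double induction, based on two recurrences. A later proof \cite{SW3} iterates
Sears' ${}_4\phi_3$ transformation, and covers the cases in which the vector
$\ve_\ell$ below vanishes. The limit $M\to\infty$ has also been treated by means
of string functions and configuration sums \cite{SW4}, and by means of Kostka
polynomials \cite{Warnaar}.

The proof in this note covers the full statement and uses neither a larger
family nor a summation or transformation theorem. Like Ref.~\cite{SW2}, it
expands a product of $q$-binomials telescopically, a device due to Berkovich
\cite{Berkovich}. The new point is that, in suitable variables, the outcome of
a single expansion is visibly symmetric, and that this symmetry suffices.

\section{The Higher-Level Bailey Lemma}

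For integers $n$ and $k$, let $\qb nk=(q)_n/\bigl((q)_k(q)_{n-k}\bigr)$ if
$0\le k\le n$, and $\qb nk=0$ otherwise. The $q$-Pascal rule
\begin{equation}\label{pascal}
\qb nk-\qb{n-1}{k-1}=q^k\qb{n-1}{k}
\end{equation}
holds for all integers $n,k$ except $n=k=0$.

Fix $N\ge1$. Vectors with arrows have $N-1$ components. The unit vectors are
$\ve_1,\dots,\ve_{N-1}$, and $\ve_0=\ve_N=\vec0$. The incidence matrix of
A$_{N-1}$ has entries $\mathcal I_{i,j}=1$ if $|i-j|=1$ and $0$ otherwise. The
Cartan matrix is $C=2I-\mathcal I$, and its inverse has the positive entries
$C^{-1}_{i,j}=\min(i,j)-ij/N$. For $N=1$ all vectors are empty, and
$(C^{-1}\vec n)_1$ is read as $0$.

The result to be proved is lemma~3 of Ref.~\cite{SW1}.

\begin{lemma}[Schilling and Warnaar]\label{main}
Let $M\ge0$, $N\ge1$ and $0\le\ell\le N$ be integers. For $L>M$ put
$\gamma_L=\delta_L=0$, and for $0\le L\le M$ put
\begin{align*}
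\gamma_L&=\frac{q^{L(L+\ell)/N}}{(q)_{M-L}(q^{\ell+1})_{M+L}}
\sum_{\frac LN-(C^{-1}\vec\eta)_1\in\Z}
q^{\vec\eta\,C^{-1}(\vec\eta-\ve_\ell)}
\prod_{j=1}^{N-1}\qb{\mu_j+\eta_j}{\eta_j},\\
\delta_L&=\frac{q^{L(L+\ell)/N}}{(q)_{M-L}}
\sum_{\frac LN-(C^{-1}\vec n)_1\in\Z}
q^{\vec n\,C^{-1}(\vec n-\ve_\ell)}
\prod_{j=1}^{N-1}\qb{m_j+n_j}{n_j}.
\end{align*}
Here $\vec\eta$ and $\vec n$ run over $\Z_{\ge0}^{N-1}$, and $\vec\mu$ and
$\vec m$ are determined by
\begin{align*}
\vec\mu+\vec\eta&=\tfrac12\bigl(\mathcal I\vec\mu+(M-L)\,\ve_1
+(M+L+\ell)\,\ve_{N-1}+\ve_\ell\bigr),\\
\vec m+\vec n&=\tfrac12\bigl(\mathcal I\vec m+(2L+\ell)\,\ve_{N-1}
+\ve_\ell\bigr).
\end{align*}
Then $(\gamma,\delta)$ is a conjugate Bailey pair relative to $a=q^\ell$.
\end{lemma}

\section{A Sum over Paths}

We begin with a change of variables, familiar from work on $(\vec m,\vec
n)$-systems \cite{Berkovich,SW3}: we sum over $\vec\mu$ instead of $\vec\eta$.

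Fix integers $\eps_1\ge\dots\ge\eps_N$, and put $u_j=\eps_j-\eps_{j+1}\ge0$ and
$|\eps|=\eps_1+\dots+\eps_N$. The choice needed for lemma~\ref{main} is
\begin{equation}\label{choice}
\eps=(\underbrace{1,\dots,1}_{\ell},\underbrace{0,\dots,0}_{N-\ell}),
\qquad \vec u=\ve_\ell,\qquad |\eps|=\ell .
\end{equation}
A \emph{path} from $A$ to $B$ is a sequence $\mu=(\mu_0,\dots,\mu_N)$ of
integers, of any sign, with $\mu_0=A$ and $\mu_N=B$. Its $j$th step is
\emph{regular} if $\mu_j-\mu_{j-1}\equiv\eps_j\pmod2$. For every path we set
\begin{equation}\label{weights}
E(\mu)=\frac14\sum_{j=1}^N(\mu_j-\mu_{j-1})^2,
\qquad
b(\mu)=\prod_{j=1}^{N-1}
\qb{\lfloor(\mu_{j-1}+\mu_{j+1}+u_j)/2\rfloor}{\mu_j}.
\end{equation}
Let $\cP(A,B)$ be the set of paths from $A$ to $B$ whose steps are all regular.
For these paths $\mu_{j-1}+\mu_{j+1}+u_j$ is even, so no rounding takes place in
\eqref{weights}. For $A,B\in\Z$ define
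\[
F(A,B)=\sum_{\mu\in\cP(A,B)}q^{E(\mu)}\,b(\mu).
\]
Only finitely many paths from $A$ to $B$ have $b(\mu)\ne0$. Indeed, such a path
satisfies $\vec\mu\ge\vec0$ and $C\vec\mu\le A\,\ve_1+B\,\ve_{N-1}+\vec u$
componentwise, and $C^{-1}$ has positive entries.

\begin{lemma}\label{dictionary}
Let $D=B-A$. Then
\begin{equation}\label{dict}
F(A,B)=q^{(D^2/N+\vec u\,C^{-1}\vec u)/4}
\sum_{\frac{D-|\eps|}{2N}-(C^{-1}\vec\eta)_1\in\Z}
q^{\vec\eta\,C^{-1}(\vec\eta-\vec u)}
\prod_{j=1}^{N-1}\qb{\mu_j+\eta_j}{\eta_j},
\end{equation}
where $\vec\eta$ runs over $\Z_{\ge0}^{N-1}$ and
$\vec\mu+\vec\eta=\frac12(\mathcal I\vec\mu+A\,\ve_1+B\,\ve_{N-1}+\vec u)$.
\end{lemma}

\begin{proof}
Put $\mu_0=A$, $\mu_N=B$ and $d_j=\mu_j-\mu_{j-1}$. The linear system is a
bijection between rational vectors $\vec\eta$ and $\vec\mu$, and it reads
\[
\mu_j+\eta_j=\tfrac12(\mu_{j-1}+\mu_{j+1}+u_j),
\qquad\text{that is,}\qquad
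2\eta_j-u_j=d_{j+1}-d_j .
\]
The numbers $\kappa_j=(d_j-\eps_j)/2$ thus satisfy
$\kappa_{j+1}-\kappa_j=\eta_j$. Their sum is $(D-|\eps|)/2$, so
\[
\kappa_1=\frac{D-|\eps|}{2N}-\sum_{j=1}^{N-1}\frac{N-j}{N}\,\eta_j
=\frac{D-|\eps|}{2N}-(C^{-1}\vec\eta)_1 .
\]
Hence $\vec\eta$ is integral and obeys the restriction in \eqref{dict} exactly
when all $\kappa_j$ are integers, that is, when $\mu\in\cP(A,B)$. The product in
\eqref{dict} is then $b(\mu)$, and it vanishes if some $\eta_j<0$.

To compare the exponents, let $h_j=\mu_j-A-jD/N$. Then $h_0=h_N=0$ and
$C\vec h=\vec u-2\vec\eta$, so that
\[
4\,\vec\eta\,C^{-1}(\vec\eta-\vec u)+\vec u\,C^{-1}\vec u
=\vec h\,C\vec h
=\sum_{j=1}^N\Bigl(d_j-\frac DN\Bigr)^2
=4E(\mu)-\frac{D^2}{N}.\qedhere
\]
\end{proof}

\section{A Symmetric Recurrence}

The following recurrence is the heart of the proof.

\begin{lemma}\label{recurrence}
For $A,B\ge0$,
\begin{equation}\label{rec}
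F(A+1,B)-(1-q^B)F(A,B-1)=F(A,B+1)-(1-q^A)F(A-1,B).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cP_p(A,B)$ be the set of paths from $A$ to $B$ in which the $p$th step,
and no other, is irregular. We claim that
\begin{equation}\label{key}
F(A+1,B)-(1-q^B)F(A,B-1)
=\sum_{p=1}^N\;\sum_{\nu\in\cP_p(A,B)}
q^{E(\nu)+(\nu_{p-1}+\nu_p)/2+1/4}\,b(\nu).
\end{equation}
This implies \eqref{rec}. Indeed, apply \eqref{key} with $A$ and $B$
interchanged and $\eps$ replaced by $(-\eps_N,\dots,-\eps_1)$, which reverses
$\vec u$, and read all paths backwards. The left side becomes the right side of
\eqref{rec}, while the right side is unchanged.

To prove \eqref{key}, take $\mu\in\cP(A+1,B)$. Let $\mu^-$ be obtained by
lowering every entry of $\mu$ by $1$. For $1\le p\le N$, let $\mu^{(p)}$ be
obtained by lowering only $\mu_0,\dots,\mu_{p-1}$ by $1$. These maps are
bijections from $\cP(A+1,B)$ onto $\cP(A,B-1)$ and $\cP_p(A,B)$, respectively.
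Write
\[
t_j=\tfrac12(\mu_{j-1}+\mu_{j+1}+u_j),\qquad
x_j=\qb{t_j}{\mu_j},\qquad y_j=\qb{t_j-1}{\mu_j-1}.
\]
Lowering one or both neighbours of $\mu_j$ turns the $j$th upper entry in
\eqref{weights} into $t_j-1$. Therefore $b(\mu^-)=b(\mu^{(N)})=y_1\cdots y_{N-1}$,
and
\[
b(\mu^{(p)})=y_1\cdots y_{p-1}\qb{t_p-1}{\mu_p}x_{p+1}\cdots x_{N-1}
\qquad(1\le p<N).
\]
Telescoping and then applying \eqref{pascal}, we obtain
\[
b(\mu)-b(\mu^-)
=\sum_{p=1}^{N-1}y_1\cdots y_{p-1}\,(x_p-y_p)\,x_{p+1}\cdots x_{N-1}
=\sum_{p=1}^{N-1}q^{\mu_p}\,b(\mu^{(p)}).
\]
The exception to \eqref{pascal} does no harm here. Since $\mu_0\ge1$ and
$\mu_N\ge0$, the coefficient of $x_p-y_p$ vanishes unless $\mu_{p-1}\ge1$ and
$\mu_{p+1}\ge0$, and in that case $t_p>0$. Adding
$q^Bb(\mu^-)=q^{\mu_N}b(\mu^{(N)})$ to both sides gives
\begin{equation}\label{local}
b(\mu)-(1-q^B)\,b(\mu^-)=\sum_{p=1}^{N}q^{\mu_p}\,b(\mu^{(p)}).
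\end{equation}
Finally, $E(\mu^-)=E(\mu)$. The steps of $\nu=\mu^{(p)}$ are those of $\mu$,
except that the $p$th is larger by $1$, so
\[
E(\mu)+\mu_p=E(\nu)-\tfrac12(\nu_p-\nu_{p-1})+\tfrac14+\nu_p
=E(\nu)+\tfrac12(\nu_{p-1}+\nu_p)+\tfrac14 .
\]
Multiplying \eqref{local} by $q^{E(\mu)}$ and summing over $\mu$ yields
\eqref{key}.
\end{proof}

The recurrence is solved by one more application of \eqref{pascal}.

\begin{lemma}\label{solution}
For $A,B\ge0$,
\begin{equation}\label{sol}
F(A,B)=\sum_{k=0}^{\min(A,B)}(q)_k\qb Ak\qb Bk\,F(0,A+B-2k).
\end{equation}
\end{lemma}

\begin{proof}
Call the right side $G(A,B)$. In $G(A,B-1)$ replace $k$ by $k-1$, and note that
$(1-q^B)(q)_{k-1}\qb{B-1}{k-1}=(q)_k\qb Bk$ for $k\ge1$. Since
$\qb{A+1}{k}-\qb{A}{k-1}=q^k\qb Ak$, we get
\[
G(A+1,B)-(1-q^B)G(A,B-1)
=\sum_{k=0}^{\min(A,B)}q^k(q)_k\qb Ak\qb Bk\,F(0,A+B+1-2k).
\]
Both this sum and $G$ are symmetric in $A$ and $B$, so $G$ satisfies
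\eqref{rec}. Also $G(0,B)=F(0,B)$ for all $B\ge0$. In \eqref{rec} a negative
argument occurs only with coefficient zero, so $F=G$ follows by induction on $A$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{main}]
For $L>M$ both sides of the second relation in \eqref{pairs} vanish. Let
$0\le L\le M$, and choose $\eps$ as in \eqref{choice}. For $D=2L+\ell$ we have
$D^2=4L(L+\ell)+\ell^2$, so lemma~\ref{dictionary} gives
\begin{equation}\label{gd}
\gamma_L=c\,(q)_\ell\,\frac{F(M-L,M+L+\ell)}{(q)_{M-L}(q)_{M+L+\ell}},
\qquad
\delta_L=c\,\frac{F(0,2L+\ell)}{(q)_{M-L}},
\end{equation}
where $c=q^{-(\ell^2/N+\vec u\,C^{-1}\vec u)/4}$ does not depend on $L$. Now
\eqref{sol}, with $A=M-L$, $B=M+L+\ell$ and $k=M-r$, says that
\[
\gamma_L
=c\,(q)_\ell\sum_{r=L}^M\frac{F(0,2r+\ell)}{(q)_{M-r}(q)_{r-L}(q)_{r+L+\ell}}
=\sum_{r=L}^M\frac{\delta_r}{(q)_{r-L}(q^{\ell+1})_{r+L}}.\qedhere
\]
\end{proof}

\section{Discussion}

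The higher-level Bailey lemma has been derived from the invariance of the right
side of \eqref{key} under path reversal. We close with remarks on the scope of
the argument and its relation to earlier work.

\begin{itemize}
\item
The same proof gives the more general conjugate pairs of corollary~2.1 of
Ref.~\cite{SW2}. There $\ell\ge0$ is arbitrary, $\ve_\ell$ is replaced by any
$\vec u\in\Z_{\ge0}^{N-1}$, and $L/N$ in the restrictions on the sums is
replaced by $(2L+\ell-\sum_jju_j-\sigma N)/(2N)$, with $\sigma\in\{0,1\}$. Take
$\eps_j=\sigma+u_j+\dots+u_{N-1}$, so that $|\eps|=\sum_jju_j+\sigma N$.
Lemma~\ref{dictionary} again gives \eqref{gd}, and the last step is unchanged.

\item
The left side of \eqref{key}, and the corresponding difference for $G$, already
occur in Ref.~\cite{SW2}. There the difference is identified with the next
member of the auxiliary family, which must then be differenced in turn. The
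symmetry of \eqref{key} closes the recurrence at the first step. We therefore do
not need, and do not reprove, the identities for the rest of that family.

\item
Lemma~\ref{solution} is a form of Rogers' linearization formula for the
continuous $q$-Hermite polynomials \cite[Theorem~13.1.5]{Ismail}. These satisfy
$H_{n+1}+(1-q^n)H_{n-1}=2xH_n$ with $H_0=1$, so the products $H_AH_B$ obey
\eqref{rec} and hence \eqref{sol}. Lemma~\ref{solution} thus says that the
linear functional which sends $H_n$ to $F(0,n)$ sends $H_AH_B$ to $F(A,B)$.
The $q$-Hermite polynomials have recently been used to construct a different
conjugate Bailey pair in Ref.~\cite{CTW}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bailey}
W.~N.~Bailey, \emph{Identities of the Rogers--Ramanujan type},
Proc. London Math. Soc. (2) \textbf{50} (1949), 1--10.

\bibitem{Andrews}
G.~E.~Andrews, \emph{Multiple series Rogers--Ramanujan type identities},
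Pacific J. Math. \textbf{114} (1984), 267--283.

\bibitem{SW1}
A.~Schilling and S.~O.~Warnaar, \emph{A higher-level Bailey lemma},
Int. J. Mod. Phys. B \textbf{11} (1997), 189--195; arXiv:q-alg/9604015.

\bibitem{SW2}
A.~Schilling and S.~O.~Warnaar, \emph{A higher-level Bailey lemma: proof and
application}, Ramanujan J. \textbf{2} (1998), 327--349; arXiv:q-alg/9607014.

\bibitem{SW3}
A.~Schilling and S.~O.~Warnaar, \emph{A generalization of the $q$-Saalsch\"utz
sum and the Burge transform}, in Physical Combinatorics, Progr. Math.
\textbf{191} (Birkh\"auser, Boston, 2000), 163--183; arXiv:math/9909044.

\bibitem{SW4}
A.~Schilling and S.~O.~Warnaar, \emph{Conjugate Bailey pairs},
Contemp. Math. \textbf{297} (2002), 227--255; arXiv:math/9906092.

\bibitem{Warnaar}
S.~O.~Warnaar, \emph{The Bailey lemma and Kostka polynomials},
J. Algebraic Combin. \textbf{20} (2004), 131--171; arXiv:math/0207030.

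\bibitem{Berkovich}
A.~Berkovich, \emph{Fermionic counting of RSOS states and Virasoro character
formulas for the unitary minimal series $M(\nu,\nu+1)$: exact results},
Nucl. Phys. B \textbf{431} (1994), 315--348.

\bibitem{Ismail}
M.~E.~H.~Ismail, \emph{Classical and Quantum Orthogonal Polynomials in One
Variable} (Cambridge University Press, Cambridge, 2009).

\bibitem{CTW}
S.~Chern, C.~Tran and T.~Wakhare, \emph{On conjectural fermionic formulas for
the Macdonald index in Argyres--Douglas theories}, arXiv:2605.02251.

\end{thebibliography}

\end{document}
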